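# Exact Thresholds and Inapproximability for Possible and Necessary Winners Given Partial Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

When agents report partial orders, an alternative is a *possible winner* if it wins under some completion of the reports, and a *necessary winner* if it wins under all of them. Xia and Conitzer showed that these properties are hard to decide for many voting rules, in most cases with at most 4, 8 or 16 undetermined pairs per vote. They conjectured that the sets of possible and necessary winners are also hard to approximate.

For their rules, and for both unique winners and co-winners, we determine the number of undetermined pairs at which hardness begins. The results cover arbitrary scoring vectors and voting trees of arbitrary shape. We prove the conjecture with the factor $m^{1-\varepsilon}$, where $m$ is the number of alternatives; this exponent is optimal. We also show that one undetermined pair per vote makes two of the problems for ranked pairs and STV complete for the second level of the polynomial hierarchy.

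## 1. Introduction

Agents who vote over many alternatives often leave some comparisons open. Konczak and Lang (2005) proposed asking whether a given alternative can still win, and whether it must win. Each question has a unique-winner and a co-winner version. This gives four problems, abbreviated PW, PcW, NW and NcW.

Xia and Conitzer (2011) studied these problems for unweighted votes and unboundedly many alternatives. Nearly all of their hardness results hold when the number $t$ of undetermined pairs per vote is a constant. Their work leaves three questions. What is the least $t$ that causes hardness? Can the hypotheses on scoring vectors and voting trees be removed? Is approximating the sets of winners hard, as they conjectured? We address all three.

### 1.1 Our Contributions

| Rule | PW | PcW | NW | NcW | Xia and Conitzer's bound |
|---|---|---|---|---|---|
| Scoring vector $s$ | $\tau(s)$ | $\tau(s)$ | P | P | 4, for a subclass |
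| Bucklin | 4 | 4 | P | P | 16 |
| Copeland | 2 | 2 | 4 | 4 | 8 |
| Maximin | 2 | 2 | P | P | 4 |
| Ranked pairs, STV | 0; $\Sigma_2^p$-complete from 1 | 0 | 0 | 0; $\Pi_2^p$-complete from 1 | 8 (ranked pairs) |
| All voting trees | 1 or 2 | 3 or 4 | 3 or 4 | 1 or 2 | 16, if well-spread |
| Balanced trees | 1 | 4 | 4 | 1 | 16 |
| Plurality with runoff | 2 | P | P | 2 | none for PW; 4 for NcW |

Table 1: The least $t$ for which each problem is hard. The entries P hold for all $t$ and are due to Xia and Conitzer.

The function $\tau$, and two parameters that select the entry for a tree, are defined in Section 3. Below each threshold we give a polynomial-time algorithm, with one qualification. For trees, the case immediately below the entry 2 or 4 is solved in subexponential time (quasi-polynomial for balanced trees). These two entries are therefore optimal unless NP has subexponential-time algorithms.

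Corollary 2 proves the inapproximability conjecture. Except for ranked pairs and trees, the hardness of approximation already holds at the threshold in Table 1.

### 1.2 Earlier Work

Betzler and Dorn (2010) and Baumeister and Rothe (2012) classified the possible winner problem for pure scoring rules. The closest work to ours is by Dey and Misra (2017), who initiated the search for exact thresholds. They treated possible winners for *smooth* scoring rules, Copeland, maximin, and Bucklin with an additional tie-breaking step. The values of $\tau$ for smooth rules, the threshold for maximin, and the hardness of possible Copeland winners at $t=2$ are theirs. In these cases we add inapproximability and remove smoothness, and several of our gadgets and flow arguments adapt theirs.

Their table also lists Copeland as hard at $t=1$ for every tie value strictly between 0 and 1. Proposition 3 shows that the usual value $1/2$ must be excepted unless P = NP.

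For the caterpillar tree, Bredereck, Chen, Niedermeier and Walsh (2015) proved hardness by a reduction that needs eight undetermined pairs (see Yang, 2023). Lang et al. (2012) and Aziz et al. (2015) studied incomplete majority graphs, which are closely related to the case $t=1$. Pini, Rossi, Venable and Walsh (2011) proved inapproximability for STV.

Under parallel-universes tiebreaking, winner determination is already hard for STV (Conitzer, Rognlie, & Xia, 2009) and ranked pairs (Brill & Fischer, 2012). This accounts for the entries 0. For these two rules, Xia and Conitzer place PW in NP and NcW in coNP, which presupposes efficient winner determination. Theorem 5 gives the exact classes under the tiebreaking they adopt.

## 2. Preliminaries

There are $m$ alternatives and $n$ votes. The *margin* $D(x,y)$ is the number of votes ranking $x$ above $y$ minus the number ranking $y$ above $x$. We say that $x$ *beats* $y$ if $D(x,y)>0$. We consider the following rules.

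1. *Scoring rules.* Position $k$ earns $s_k$ points, for integers $s_1\ge\dots\ge s_m$. The highest total wins.
2. *Copeland.* A pairwise win earns one point and a tie earns half a point. The highest total wins.
3. *Maximin.* The winners maximize $\min_{y\ne x}D(x,y)$.
4. *Bucklin.* An alternative has a *majority at level $k$* if more than $n/2$ votes rank it in the top $k$. The winners are those with a majority at the lowest level.
5. *Ranked pairs.* Arcs $x\to y$ are considered by decreasing margin, and each is locked unless it closes a cycle. The top of the resulting order wins.
6. *Voting trees.* The alternatives label the leaves of a binary tree bijectively. Each internal node holds a majority contest between the winners of its children.
7. *Plurality with runoff.* The two alternatives with the most first places meet in a majority contest.
8. *STV.* An alternative with the fewest first places is deleted, repeatedly, until one remains.

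For rules 5–8, an alternative is a winner if it wins under some way of breaking the ties. Scoring vectors and trees are assumed computable in time polynomial in $m$.

## 3. Possible/Necessary Winners

An *extension* of a profile of partial orders replaces each vote by a linear order containing it. PW asks whether $c$ is the only winner in some extension, and PcW whether it is among the winners in some extension. NW and NcW ask the same of every extension. Throughout, $t$ bounds the number of incomparable pairs in each vote.

For rules other than ranked pairs and STV, winners are computable in polynomial time. Hence PW and PcW are in NP, and NW and NcW are in coNP.

**Definition 1.** PW (PcW) is *gap-hard* at $t$ if, for every $\varepsilon>0$, it is NP-hard to distinguish profiles with at most $m^{\varepsilon}$ possible winners (co-winners) from profiles with at least $m^{1-\varepsilon}$.

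**Definition 2.** A *step* of a scoring vector $s$ is an index $k$ whose *gap* $s_k-s_{k+1}$ is positive. If two steps have different gaps, let $\tau(s)=1$. Otherwise, let $\tau(s)$ be the least of the following numbers, or $\infty$ if there are none:

- $j-i+1$, for any steps $i<j$;
- 4, if some step $k$ satisfies $2\le k\le m-2$.

Thus $\tau=2$ for Borda, $\tau=4$ for $k$-approval with $2\le k\le m-2$, and $\tau=m-1$ for $(2,1,\dots,1,0)$. Up to scaling and shifting, only plurality, veto and the constant vector have $\tau=\infty$.

**Definition 3.** The *side subtrees* of a path in a tree are the subtrees hanging off it. A side subtree is *large* if it is not a single leaf.

- $\nu(T)$ is the maximum number of large side subtrees of a root–leaf path.
- $\delta_0(U)$ is the minimum, over root–leaf paths of $U$, of the total number of leaves in large side subtrees.
- $\delta(T)$ is the maximum of $\delta_0(U)$ over proper subtrees $U$ of $T$.

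Balanced trees have $\nu=O(\log m)$ and $\delta=\Theta(m)$. Caterpillars have $\nu\le1$ and $\delta=0$.

A set of integers is *dense* if it meets $[x,f(x)]$ for every $x$, for some polynomial $f$. A tree parameter is *polynomially large* if, for some $\varepsilon>0$, it is at least $m^\varepsilon$ on a dense set of $m$. A tree with $x$ pairs of sibling leaves has $\delta\ge x-2$. So Xia and Conitzer's well-spread hypothesis makes $\delta$ polynomially large.

## 4. Hardness Results

Unless stated otherwise, $\varphi$ is a CNF formula whose clauses have two or three distinct variables, and each variable occurs twice positively and once negatively. Satisfiability of such formulas is NP-complete: give each occurrence its own variable, link the copies by a cycle of implications, and rename (Tovey, 1984). Let $q$ be the number of variables plus clauses.

Each partial vote comes with a linear *base order* extending it. We use two forms.

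- In $\langle y_1,\dots,y_j\mid x\rangle$, the listed alternatives are consecutive in the base order, and the $j$ comparisons of $x$ with $y_1,\dots,y_j$ are deleted.
- In $\langle a,b\parallel a',b'\rangle$, the base order has $a,a',b,b'$ consecutively. Among these four, only $a\succ b$ and $a'\succ b'$ are kept, leaving four undetermined pairs.

*Base* scores and margins are those obtained from the base orders. A pair $x,y$ is *free* if it has one vote $\langle x\mid y\rangle$ and base margin 1, or two such votes and base margin 2, according to the parity in use. Every outcome that this parity permits is then available for the pair.

Our gap reductions have a set of *contenders*. All contenders are possible (co-)winners if $\varphi$ is satisfiable, and none is otherwise. Taking polynomially many contenders gives both NP-hardness and gap-hardness.

The first part of each profile encodes the instance. The second part consists of linear orders supplied by the following standard lemma.

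**Lemma 1.** *Let $m\ge4$, and let $d,d'$ be alternatives. By adding polynomially many linear orders to a profile, we can achieve (a), or (a) and (b), or (c).*

*(a) The margins take prescribed, polynomially bounded values of equal parity.*

*(b) For some $\ell$, each $x\ne d$ has $\ell+b(x)$ first places and $d$ has at most $\ell-3$. Here the $b(x)$ are prescribed bounded integers.*

*(c) For some $S$, each $x\notin\{d,d'\}$ has score $S+b(x)$, where $b(x)$ is a prescribed sum of boundedly many signed gaps. The scores of $d$ and $d'$ trail $S$ by at least a prescribed polynomial multiple of the largest gap.*

*Proof.* Part (a) is McGarvey's (1953) theorem.

For (b), an order and its reverse give one first place to each of two chosen alternatives and change no margin. For large $\ell$, the missing first places can be paired off in this way, using $d$ at most once to correct parity.

For (c), the $m$ cyclic shifts of an order give everyone the same score. Adding the other shifts of each existing vote therefore equalizes all scores. A complete set of shifts with one adjacent swap transfers any chosen gap between any two chosen alternatives. Use transfers to and from $d$ to create the offsets. Then repeatedly transfer the largest gap from $d$ to each alternative other than $d,d'$. □

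**Theorem 1.** *Given $\varphi$ and any scoring vector $s$ of length $m\ge q+3$ with $\tau(s)<\infty$, we can construct in polynomial time, for each of PW and PcW, a profile with $t\le\tau(s)$ and $m-q-2$ contenders.*

*Proof.* **Alternatives:** the clauses, the variables, $d$, $d'$, and the contenders.

**First part of the profile.** For a variable $v$, let $C_1,C_2$ contain $v$ and let $C_0$ contain $\neg v$. We say that $v$ *relieves* a clause if that clause loses points, relative to the base order, in a vote made for $v$. We define these votes together with two limits $\sigma(v)<\sigma'(v)$.

*Case 1: there are gaps $G>g>0$.* Use $\langle C_1\mid v\rangle$ and $\langle C_2\mid v\rangle$ across the gap $g$, and $\langle C_0\mid v\rangle$ across the gap $G$. Put $\sigma(v)=\max(2g,G)$ and $\sigma'(v)=G+g$.

In the remaining cases all gaps equal some $g$, which we scale to 1.

*Case 2: $\tau(s)=j-i+1$ for steps $i<j$.* There is no step between $i$ and $j$. Use $\langle C_1\mid v\rangle$ and $\langle C_2\mid v\rangle$ across step $i$. Use $\langle C_0,\dots,d\mid v\rangle$ in positions $i,\dots,j+1$, with arbitrary alternatives in between; their scores cannot change. Relieving $C_1$ or $C_2$ gives $v$ one point, and relieving $C_0$ gives it two. Put $\sigma(v)=2$ and $\sigma'(v)=3$.

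*Case 3: otherwise.* There is a step $k$ with $2\le k\le m-2$ such that $k-1$ and $k+1$ are not steps. In positions $k-1,\dots,k+2$, use
$$\langle C_0,d'\parallel C_1,v\rangle\quad\text{and}\quad\langle v,d'\parallel C_2,d\rangle.$$
The first vote can move a point from $C_0$ to $v$, or from $C_1$ to $d'$, but not both. The second can move a point from $v$ to $d$, or from $C_2$ to $d'$, but not both. Put $\sigma(v)=0$ and $\sigma'(v)=1$.

Let $\Delta(x)$ be the score of $x$ minus its base score. In every case, $v$ can relieve any subset of $\{C_1,C_2\}$, or $C_0$ alone, with $\Delta(v)\le\sigma(v)$. Relieving $C_0$ together with $C_1$ or $C_2$ forces $\Delta(v)\ge\sigma'(v)$. For clauses, put $\sigma(C)=-g$ and $\sigma'(C)=0$. We obtain:

> (†) If $\varphi$ is satisfiable, some extension has $\Delta(x)\le\sigma(x)$ for all clauses and variables $x$. Otherwise, every extension has $\Delta(x)\ge\sigma'(x)$ for some such $x$.

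For the first assertion, relieve each clause once, through a true literal. For the second, suppose that $\Delta(x)<\sigma'(x)$ always. Then every clause is relieved, and making $v$ false exactly when it relieves $C_0$ satisfies $\varphi$.

Finally, give each contender $z$ a vote $\langle d\mid z\rangle$ across a gap $g$.

**Second part of the profile.** By Lemma 1(c), give each contender base score $S-g$, and keep $d,d'$ below $S-g$ in every extension. Give each clause or variable $x$ base score $S-\sigma(x)$ for PcW, and $S-\sigma'(x)$ for PW.

Any one contender can reach $S$ while the others stay at $S-g$, and none can exceed $S$. The theorem follows from (†). □

**Corollary 1.** *Let $(s^m)$ be any scoring rule, and let $t(m)$ be computable in time polynomial in $m$. If $\tau(s^m)\le t(m)$ on a dense set of $m$, then PW and PcW are NP-complete and gap-hard at $t(m)$.*

Some density assumption is needed, since a rule may equal plurality except at very sparse lengths. Theorem 1 and Proposition 1 apply to each length separately.

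**Theorem 2.** *For Bucklin, PW and PcW are NP-complete and gap-hard at $t=4$.*

*Proof.* Take the alternatives of Theorem 1, with $m=2k+1$. The *count* of an alternative is the number of votes ranking it in the top $k$.

**First part.** Use the votes of Case 3. For each contender $z$, add $\langle d'\mid z\rangle$ in positions $k,k+1$. For PcW, replace these last votes by their base orders. Keep $d$ out of the top $k$ in all base orders.

**Second part.** For each base order, add a vote whose top $k$ consists of the $k$ alternatives other than $d$ that the base order omits from its top $k$. For each clause $C$, add two votes that together count $C$ twice, $d$ and $d'$ not at all, and everyone else once.

The base counts are $n/2+1$ for clauses, $n/2$ for variables and contenders, and 0 for $d$. The base count of $d'$ is $n/2$ minus the number of clauses.

If $\varphi$ is satisfiable, relieve each clause once as in (†). Then nobody has a majority at level $k$. For PcW, every contender has a majority at level $k+1$ and so wins. For PW, moving $z$ above $d'$ makes it the only alternative with a majority at level $k$.

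If $\varphi$ is unsatisfiable, some clause or variable always has a majority at level $k$. No contender has one at level $k-1$, nor at level $k$ in the PcW profile. Hence no contender succeeds. □

**Theorem 3.** *For Copeland, PW and PcW are NP-complete and gap-hard at $t=2$. NW and NcW are coNP-complete at $t=4$.*

*Proof.* All margins will be odd.

*Possible winners.* Take the clauses, the variables, $d$, a set $B$ of $q+3$ auxiliary alternatives, and $N>q$ contenders. Use $\langle C_1\mid v\rangle$, $\langle C_2\mid v\rangle$ and $\langle C_0,d\mid v\rangle$. Give each undetermined pair base margin 1 in the direction of its base order. The Copeland scores then change as in Case 2, so (†) holds with those limits.

Make all pairs of contenders free. Contenders lose to clauses and variables, and beat $B\cup\{d\}$. A contender can thus reach $S=N+q+3$ but no more, and when it does, the other contenders stay below $S$.

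Fix the remaining contests among clauses, variables and $d$ arbitrarily. Each clause or variable $x$ wins at most $q$ contests within this set, and each clause wins at least one in the base profile. By choosing how many members of $B$ it beats, we can give $x$ base score $S-\sigma(x)$ for PcW, or $S-\sigma'(x)$ for PW. Members of $B\cup\{d\}$ score at most $2q+3<S$. Now apply (†).

*Necessary winners.* Here we use a formula in which each clause is all-positive or all-negative and every variable occurs. Satisfiability remains NP-complete (Garey & Johnson, 1979).

Take the clauses, the variables, and alternatives $c,w$. For each occurrence of $v$ in $C$, use $\langle c,w\parallel v,C\rangle$ if $C$ is positive and $\langle c,w\parallel C,v\rangle$ if $C$ is negative. In such a vote, call $v$ or $C$ *high* if it is above $c$, and *low* if it is below $w$. Choose the margins as follows.

- A variable beats $c$ iff it is high in all its votes. It loses to $w$ iff it is low in all its votes.
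- A positive clause always beats $w$. It beats $c$ iff it is high in at least one of its votes.
- A negative clause always loses to $c$. It loses to $w$ iff it is low in at least one of its votes.

Let $h$ be the number of clauses and variables that beat $c$, plus the number that lose to $w$. Each contributes at most one, so $h\le q$.

Suppose $h=q$, and make a variable true iff it is always high. A high positive clause forces its variable high in that vote, and a low negative clause forces its variable low. So the formula is satisfied. Conversely, a satisfying assignment gives $h=q$: in each vote, make both $v$ and $C$ high if $v$ is true, and both low otherwise.

Let $w$ beat $c$. Add $2q+5$ alternatives that form a regular tournament, beat all clauses and variables, and lose to $c$ and $w$. Then $c$ outscores everyone except possibly $w$, and the score of $w$ minus that of $c$ is $h-q+1$. Hence $c$ is a necessary co-winner iff the formula is unsatisfiable. For NW, let one added alternative beat $w$, so that the difference becomes $h-q$.

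Some extension has $h=0$, so $w$ is never a necessary co-winner. □

The next gadget serves both maximin and voting trees.

**Lemma 2.** *Take the clauses, the variables, and alternatives $w_0,w_1$. For each occurrence of $v$ in $C$ that is true when $v=b$, use the vote $\langle C,w_{1-b}\mid v\rangle$. Let the base margins be $D(w_b,v)=2$ for all $b,v$, and 0 otherwise. Then $\varphi$ is satisfiable iff some extension satisfies:*

> (‡) *every clause is beaten by a variable, and every variable is beaten by $w_0$ or $w_1$.*

*Proof.* Given (‡), assign to $v$ a value $b$ such that $w_b$ beats $v$. If $v$ beats $C$ through an occurrence that is true under $b'$, then $v$ has passed $w_{1-b'}$. So $w_{1-b'}$ does not beat $v$, and $b=b'$.

Conversely, given a satisfying assignment, move $v$ above $C$ in the votes of true occurrences, and leave all other votes in base order. □

**Theorem 4.** *For maximin, PW and PcW are NP-complete and gap-hard at $t=2$.*

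*Proof.* In Lemma 2, additionally let one clause beat $w_0$ and let $w_0$ beat $w_1$, each by 2. Add contenders $z$ with $D(w_0,z)=2$ and all other margins 0. For PW, add votes $\langle w_0\mid z\rangle$, which allow this margin to fall to 0.

Under (‡), every non-contender has maximin score at most $-2$. The contenders then win in the PcW profile. In the PW profile, any one of them can be made the only alternative with score 0.

If (‡) fails, some clause or variable has score at least 0. Contenders have score $-2$ in the PcW profile and at most 0 in the PW profile, so none succeeds. □

**Theorem 5.** *For ranked pairs and STV, PW is $\Sigma_2^p$-complete and NcW is $\Pi_2^p$-complete for every $t\ge1$. PcW is NP-complete and NW is coNP-complete for every $t\ge0$. For ranked pairs, PW and PcW are gap-hard at $t=1$.*

*Proof.* Membership follows by quantifying over extensions and ways of breaking ties.

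Let $\varphi(X,Y)$ be a 3-CNF formula with three distinct variables per clause. Deciding $\forall X\,\exists Y\,\varphi$ is $\Pi_2^p$-complete (Stockmeyer, 1976; Wrathall, 1976). For each rule we construct a profile with the following properties.

- Every execution of the rule produces an assignment. The winner is $w$ if it satisfies $\varphi$, and $c$ otherwise.
- An extension can fix the variables in $X$ arbitrarily. Tiebreaking can set arbitrarily the variables that the extension does not fix, including all of $Y$.

Then $w$ is a necessary co-winner iff $\forall X\,\exists Y\,\varphi$, and $c$ is a possible unique winner iff this fails. For $X=\emptyset$ all votes will be linear, which gives the claims about PcW and NW.

*Ranked pairs.* The alternatives are $c$, a set $Z$, the clauses, and $a_\lambda,b_\lambda$ for each literal $\lambda$. Initially $Z=\{w\}$. The positive margins are listed below, where $z$ ranges over $Z$.

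| Margin | Arcs |
|---|---|
| 12 | $c\to a_\lambda$; $c\to b_\lambda$; $c\to C$; $z\to a_\lambda$; $b_\lambda\to a_{\neg\lambda}$; $b_\lambda\to C$ for $\lambda\in C$ |
| 8 | $a_\lambda\to b_\lambda$ |
| 4 | $C\to z$ |
| 2 | $z\to c$ |

For $v\in X$, two votes with one undetermined pair each allow $D(a_v,b_v)$ to be 6, 8 or 10.

The arcs of margin 12 are acyclic, so all are locked. The only cycles among arcs of margin at least 6 are
$$a_v\to b_v\to a_{\neg v}\to b_{\neg v}\to a_v.$$
Hence exactly the first-considered of $a_v\to b_v$ and $a_{\neg v}\to b_{\neg v}$ is locked. Call its literal true.

At this point, $z$ reaches exactly the satisfied clauses. Their arcs into $Z$ are all rejected, so this remains true while the arcs of margin 4 are processed. Thus $C\to z$ is locked iff $C$ is falsified.

If some clause is falsified, then $c$ reaches everyone and wins. Otherwise all arcs $z\to c$ are locked, and a member of $Z$ wins.

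For gap-hardness, take $Y=\emptyset$ and let $Z$ be a large set of contenders whose mutual pairs are free. If $\varphi$ is unsatisfiable, $c$ is always the only winner. Otherwise, fix a satisfying assignment and let any chosen $z$ beat the other contenders. This $z$ is the only winner.

*STV.* Let the clauses be $C_1,\dots,C_k$. Add unused variables so that there are $r\ge k+5$ variables. Put $A=4k+10$ and $B=A+2$. The alternatives are $c,w,h$, the clauses and the literals. We list the initial segments of the votes.

- Each literal $\lambda$ heads $A$ votes. For each clause $C$ containing $\lambda$, two of them are $\lambda\succ C\succ c$. The rest are $\lambda\succ\neg\lambda\succ w\succ c$.
- Each clause heads $B$ votes $C\succ c$.
- There are $B+5$ votes $h\succ C_1\succ\dots\succ C_k\succ w\succ c$.
- There are $B+7$ votes $w\succ c$, and $3B$ votes headed by $c$.
- For each $v\in X$, one vote has $v,\neg v$ on top in undetermined order, followed by $w\succ c$.

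The first $r$ rounds delete one literal of each variable; call that literal false. For $X$ the extension decides which, and for $Y$ tiebreaking does. Each surviving literal then has between $2A-2k>B+7$ and $2A+1$ first places. Each clause has $B$ first places plus two for each false literal. So the satisfied clauses are deleted next, and then $h$.

If all clauses were satisfied, $w$ now has $2B+12$ first places, and the literals are deleted next. In the last round, $w$ has at least $2r(A-2k)\ge rA$ first places. Meanwhile $c$ has at most $3B+k(B+6)<(k+5)A$. So $w$ wins.

Otherwise, the votes of $h$ go to a falsified clause. The other falsified clauses are deleted, and then $w$. From then on, no alternative other than $c$ exceeds $2B+11<3B$. So $c$ wins. □

We turn to voting trees. Let $W(U)$ be the set of winners of a subtree $U$. An alternative advances from one child of a node iff it beats or ties some winner of the other child.

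**Lemma 3.** *A tree with at least $4K^2$ leaves has either $K$ disjoint subtrees with at least three leaves each, or a root–leaf path with at least $K$ side subtrees.*

*Proof.* Consider the nodes with at least three leaves below them. Each lies on the path from the root to a minimal such node, and the minimal ones root disjoint subtrees. If both conclusions fail, there are fewer than $K^2$ such nodes. Every leaf lies in a child subtree of one of them that has at most two leaves. So there are fewer than $4K^2$ leaves. □

**Theorem 6.** *The following hold for every voting tree rule.*

*(a) PW is NP-complete and NcW is coNP-complete at $t=2$, and at $t=1$ if $\delta$ is polynomially large.*

*(b) PcW is NP-complete and NW is coNP-complete at $t=4$, and at $t=3$ if $\nu$ is polynomially large.*

*(c) PW and PcW are gap-hard at $t=4$.*

*Proof.* Each construction uses some *active* leaves of a proper subtree $T_0$, labelled *good* or *bad*. They beat all other leaves of $T_0$. An extension is *clean* if $W(T_0)$ contains no bad alternative. We will make it NP-hard to decide whether a clean extension exists.

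This suffices. Choose $c$ outside $T_0$, and let $c$ and the active leaves beat all remaining alternatives.

- If $c$ beats the good leaves and loses to the bad ones, it is the unique winner exactly in the clean extensions.
- If these contests are reversed, $c$ fails to be a co-winner exactly in the clean extensions.

The constructions for (b) have odd margins, so unique winners and co-winners coincide there.

**One pair.** Margins are even. Put $L=36q^2$. We first build a *selector*. Given at most $q$ groups of two or three alternatives, and a subtree $U$ with at least $L$ leaves, it has two properties. First, $W(U)$ always meets every group. Second, every choice of one member per group equals $W(U)$ in some extension.

Make pairs within each group free, and apply Lemma 3 with $K=3q$. If it gives disjoint subtrees, put one group in each and let different groups tie.

Otherwise, let the alternatives enter one at a time along the path, group by group. The first member of a group ties with all earlier groups. Each other member may either tie with or lose to each member of an earlier group; one undetermined pair provides each such choice. The first member survives its entry. After entry, a member can be removed only by a later member of its own group, which then survives its own entry. So every group stays represented. To select $x$, let $x$ beat the rest of its group and tie with earlier groups. Let any other non-first member lose to everything before it.

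Now suppose that $\delta_0(T_0)\ge(q+2)L$. Follow a path from the root of $T_0$ to a minimal subtree $U$ with at least $L$ leaves. It has fewer than $2L$ leaves. So the large side subtrees above $U$ contain at least $qL$ leaves. Either one of them has at least $L$ leaves, or there are at least $q$ of them.

In $U$, place a selector whose groups are the sets of literal occurrences in each clause. These alternatives are bad. Place the groups $\{v,\neg v\}$ either in a selector within one side subtree, or as free pairs in separate side subtrees. These alternatives are good.

An occurrence of $\lambda$ loses to every literal in the side subtree containing $\lambda$, except $\neg\lambda$. It ties with all other literals. Thus an occurrence of $\lambda$ in $W(U)$ is eliminated iff $\neg\lambda$ is not a winner of that side subtree. By the selector properties, a clean extension exists iff $\varphi$ is satisfiable.

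**Two pairs.** Take $m$ polynomially large in $q$, and let $T_0$ be the larger subtree below the root. If $\delta_0(T_0)\ge(q+2)L$, use the previous construction. Otherwise $T_0$ has a path with at least $q+1$ side subtrees.

Along this path, let the alternatives of Lemma 2 enter in the order: clauses, variables, $w_0$, $w_1$. The clauses and variables are bad, and $w_0,w_1$ are good. Each bad alternative survives its entry, and is later eliminated iff a later entrant beats it. So an extension is clean iff it satisfies (‡).

**Three pairs.** We reduce from MAX CUT, with a graph $(V,E)$ without isolated vertices and a target $k$. Take a path with at least $|V|+2$ large side subtrees, and put $a$ at its leaf. For each vertex $i$, put a free pair $p_{i,0},p_{i,1}$ in one of the lowest $|V|$ large side subtrees. Put $g$ in the next one, and let $T_0$ end there. Only $g$ is good, and every $p_{i,b}$ beats $g$.

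For each edge $ij$ and each $b\in\{0,1\}$, use the vote $\langle p_{i,b},p_{j,1-b},g\mid a\rangle$. Let $a$ beat $p_{i,b}$ iff it passes $p_{i,b}$ in all votes listing it. Let $g$ beat $a$ iff $a$ passes $g$ in at most $2|E|-k$ votes.

For $g$ to win $T_0$, the alternative $a$ must beat the winner of every free pair and then lose to $g$. The winners of the free pairs define a cut. They are listed in one vote per cut edge and in two votes per uncut edge. Hence a clean extension exists iff there is a cut of size at least $k$.

**Four pairs.** Apply Lemma 3 to any proper subtree $T_0$ of sufficiently large polynomial size.

Suppose first that it gives disjoint subtrees. For each clause $C$, put a good $a_C$ and a bad $e_C$ in one subtree. For each variable $v$, put a free pair of good alternatives $p_{v,0},p_{v,1}$ and a bad $r_v$ in one subtree, so that the free pair meets first. Bad alternatives beat good alternatives from other subtrees.

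For an occurrence of $v$ in $C$ that is true when $v=b$, use
$$\langle e_C,p_{v,1-b}\parallel r_v,a_C\rangle.$$
This vote can put $a_C$ above $e_C$, or $p_{v,1-b}$ above $r_v$, but not both. Let $a_C$ beat $e_C$ iff at least one of these votes favours it. Let $p_{v,b}$ beat $r_v$ iff all of these votes listing $p_{v,b}$ favour it.

An extension is clean iff every chosen subtree has a good winner. In that case, the winners of the free pairs form a satisfying assignment. Conversely, given a satisfying assignment, favour $a_C$ in the votes of true occurrences and $p_{v,1-b}$ in the others.

Suppose instead that Lemma 3 gives a long path. Transform $\varphi$ into an EXACT 3-COVER instance with elements $b_1,\dots,b_{3k}$; we may choose $K$ large enough for this beforehand. Let $a,b_1,\dots,b_{3k},g$ enter in this order. Only $g$ is good, and every $b_i$ beats $g$.

For each triple, use $\langle b,b',b'',g\mid a\rangle$. Let $a$ beat $b_i$ iff it passes $b_i$ at least once. Let $g$ beat $a$ iff $a$ passes $g$ at most $k$ times. A clean extension exists iff at most $k$ triples cover all elements.

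**The gap.** Use the four-pair construction in a minimal subtree $T_0$ of the required size, inside a much larger tree. Make all leaves outside $T_0$ contenders, with their mutual pairs free. They beat the good leaves and lose to the bad ones. If a clean extension exists, any contender can be made the winner. Otherwise a bad alternative always wins. □

For plurality with runoff, let $p$ be the number of first places of $c$. Let $R$ be the set of other alternatives with the most first places. The following two facts follow from the definition.

- $c$ is the unique winner iff at most one other alternative has at least $p$ first places and $c$ beats all of $R$.
- $c$ is not a co-winner iff two others have more than $p$ first places or all of $R$ beat $c$.

**Theorem 7.** *For plurality with runoff and $t=2$, PW is NP-complete and gap-hard, and NcW is coNP-complete.*

*Proof.* In all partial votes below, the listed alternatives occupy the top positions. Scores count first places, and we use Lemma 1(a,b).

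*PW.* Take $N\ge3$ disjoint copies of the clauses and variables, contenders $z_1,\dots,z_N$, and alternatives $w,d$. In copy $i$, use $\langle C\mid v\rangle$ for positive occurrences and $\langle C,z_i\mid v\rangle$ for negative ones. For each clause $C$ of copy $i$ and each $j\ne i$, also use $\langle C\mid z_j\rangle$.

The base scores are $\ell$ for $w$ and the clauses, $\ell-1$ for contenders, and $\ell-2$ for variables. The positive base margins all equal 2:

- $w$ beats all clauses and variables;
- every clause beats every contender;
- $z_i$ beats $w$ and the variables of copy $i$.

Suppose that $\varphi$ is satisfiable, and fix $i$. Let each clause of copy $i$ give one first place to a variable that satisfies it. Let each clause of the other copies give one to $z_i$. Then $z_i$ has score above $\ell$. The set $R$ consists of $w$ and possibly some true variables of copy $i$, all of score $\ell$ and all beaten by $z_i$. So $z_i$ is the unique winner.

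Conversely, suppose that $z_i$ is the unique winner. It can beat only $w$ and those variables of copy $i$ that have not passed it in their negative vote. These have score at most $\ell$, and $w$ has score exactly $\ell$. Hence every other alternative besides $z_i$ has score below $\ell$.

In particular, the other contenders gain nothing, so every clause of copy $i$ gives a first place to a variable. A variable that gains through its negative occurrence gains nothing else. This yields a satisfying assignment.

It remains to bound the number of possible winners when $\varphi$ is unsatisfiable. The alternative $d$ never reaches the runoff. If a clause or variable were the unique winner, $w$ could not be a possible opponent. Both it and its opponent would therefore have score above $\ell$. It would then be a variable facing a variable or a contender, and it beats neither. So at most $w$ is a possible winner. Since $m=N(q+1)+2$, gap-hardness follows.

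*NcW.* Take $c,d$, the clauses and the literals. Use $\langle v\mid\neg v\rangle$ for each variable, and $\langle C,\lambda\mid c\rangle$ for each literal $\lambda\in C$. The base scores are $\ell+1$ for $c$, $\ell$ for clauses and positive literals, and $\ell-1$ for negative literals. Each literal beats $c$ by 2, and the other base margins are 0.

In every extension, exactly one literal of each variable has score $\ell$; call it false. No alternative other than $c$ exceeds $\ell$, and no clause beats $c$.

For $c$ to lose, each clause must therefore give up a first place in some vote $\langle C,\lambda\mid c\rangle$. After that, $\lambda$ no longer beats $c$, so $\lambda$ must be true. Conversely, using one true literal per clause makes $c$ lose. Thus $c$ is a necessary co-winner iff $\varphi$ is unsatisfiable. Every other alternative misses the runoff in some extension. □

**Corollary 2.** *Assume P $\ne$ NP, and let $\varepsilon>0$.*

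*(a) For each problem shown gap-hard above, no polynomial-time algorithm always outputs a superset of the set $X$ of possible (co-)winners of size at most $m^{1-\varepsilon}\max(1,|X|)$.*

*(b) For Copeland, ranked pairs and every voting tree rule, no polynomial-time algorithm outputs a subset of the necessary (co-)winners that is nonempty whenever possible. The same holds for necessary co-winners under plurality with runoff.*

*Proof.* For (a), apply Definition 1 with $\varepsilon/3$.

For (b), use the necessary-winner profiles of Theorems 3, 6(b) and 7, and the gap profile of Theorem 5. On negative instances of the source problem, $c$ is the only necessary (co-)winner. On positive instances, $c$ is not one. The algorithm would decide which case holds. □

Outputting all alternatives achieves the ratio $m$, so the exponent in (a) is optimal. Part (b) excludes every finite ratio.

## 5. Algorithms below the Thresholds

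A *top-$k$ set* of a partial order is the set of the first $k$ alternatives in some extension. A family of sets is *narrow* if it has the form $\{A\cup\{x\}:x\in L\}$ or $\{A\setminus\{x\}:x\in L\}$ and its members have equal size.

**Lemma 4.** *(a) The top-$k$ sets of a vote form a narrow family if $t\le3$ or $k\in\{1,m-1\}$.*

*(b) Suppose one set must be chosen from each of several narrow families, each set has profit 0 or 1, and the number of chosen sets containing each alternative has an upper bound. The maximum total profit is computable in polynomial time.*

*Proof.* (a) The cases $k=1$ and $k=m-1$ are immediate. For top-$k$ sets $A,B$, each member of $A\setminus B$ is incomparable with each member of $B\setminus A$. So $t\le3$ implies $|A\setminus B|\le1$.

Fix distinct $A,B$. Every other top-$k$ set contains $A\cap B$ or is contained in $A\cup B$. A set with only the first property and a set with only the second would differ in two elements. Hence one of the two properties holds throughout the family.

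(b) After accounting for its fixed elements, a family sends either one unit, or $|L|-1$ units, to distinct members of $L$. In both cases its profit is an affine function of these units. This is a minimum-cost flow problem. □

**Proposition 1.** *One polynomial-time algorithm solves PW and PcW for all scoring vectors $s$ and all profiles with $t<\tau(s)$.*

*Proof.* Assume $t\ge1$, so that all gaps are equal. Up to scaling and shifting, the score of $x$ counts the pairs consisting of a vote and a step $k$ such that $x$ is in the top $k$. By the definition of $\tau$, Lemma 4(a) applies to every step.

Let $A$ be a top-$i$ set and $B$ a top-$j$ set of one vote, for steps $i<j$. An element of $A\setminus B$ would be incomparable with at least $j-i+1\ge\tau(s)$ elements of $B\setminus A$. Hence $A\subseteq B$. Nested top sets occur in a common extension, so the choices at different steps are independent.

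For each possible score $\gamma$, bound all other scores by $\gamma$, or by $\gamma-1$ for PW. Give profit 1 to sets containing $c$, and use Lemma 4(b) to test whether $c$ can reach $\gamma$. □

**Proposition 2.** *For Bucklin, PW and PcW are in P when $t\le3$.*

*Proof.* Guess a level $k$ at which $c$ is to have a majority. For PW, no other alternative may have a majority at level $k$. Apply Lemma 4 to the top-$k$ sets, with profit 1 for sets containing $c$.

For PcW, no other alternative may have a majority at level $k-1$. Apply Lemma 4 to the top-$(k-1)$ sets. A set has profit 1 if some extension beginning with it ranks $c$ in the top $k$. □

When $t=1$, the margins of different pairs can be chosen independently. Each ranges over an arithmetic progression with difference 2.

**Proposition 3.** *For Copeland and maximin, PW and PcW are in P when $t\le1$. For Copeland, NW and NcW are in P when $t\le3$.*

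*Proof.* For possible winners, first resolve every undetermined pair containing $c$ in its favour.

Under Copeland, each remaining contest distributes one point if $n$ is odd, and two half-points if $n$ is even. Its feasible distributions form an interval. Keeping all other scores within the required bound is a flow problem, as in sports elimination.

For maximin we recall the argument, the result being due to Dey and Misra. Put $\theta=\max_{y\ne c}D(y,c)$. If $\theta<0$, then $c$ wins uniquely. If $\theta=0$, it is a co-winner. In the remaining cases, each $x\ne c$ must lose some contest by at least $\theta$ for PcW, or by more than $\theta$ for PW. The required margin is positive, so a contest serves at most one of its participants. This is bipartite matching.

For necessary Copeland winners, we maximize the score of $w$ minus that of $c$, for each $w\ne c$. We use Xia and Conitzer's block argument. In a vote that does not force $c\succ w$, we can simultaneously put $w$ as high and $c$ as low as possible.

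In any other vote, form the block consisting of $c$, $w$ and everything forced between them. Put above the block all other alternatives forced above $w$. Put below it all other alternatives forced below $c$. Each remaining alternative is incomparable with both $c$ and $w$, so there is at most one when $t\le3$. It is optimal to place it immediately above or immediately below the block.

Thus each remaining choice affects the contests of only one alternative $x$ against $c$ and $w$. For each $x$ separately, try every number of votes in which it goes above the block. □

**Proposition 4.** *For plurality with runoff, PW and NcW are in P when $t\le1$.*

*Proof.* An undetermined pair below first place matters only if it contains $c$. Resolve it in favour of $c$ for PW, and against $c$ for the complement of NcW.

For $x\ne c$, let $j_x$ count the first places that $x$ receives from pairs $\{x,c\}$. Let $a_x$ count those that it receives from other undetermined pairs. Its score depends on $a_x+j_x$, and $D(x,c)$ depends only on $j_x$. Any system of interval constraints on the $a_x$ is a flow problem.

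For PW, guess $y\in R$ together with $a_y$ and $j_y$. We may take $j_x=0$ for all other $x$, since this only helps $c$. This fixes the scores of $c$ and $y$, and all margins involving $c$. The conditions preceding Theorem 7 become upper bounds on the other $a_x$.

For the complement of NcW, there are two possibilities. To make two alternatives exceed $c$, guess them, maximize all $j_x$, and impose two lower bounds. To make all of $R$ beat $c$, guess $y\in R$, $a_y$ and $j_y$ such that $y$ beats $c$. Every other $x$ needs a value of $j_x$ for which it either scores below $y$, or has the same score as $y$ and beats $c$. This is again an upper bound on $a_x$. □

**Proposition 5.** *For a voting tree $T$ and $t\le1$, PW and NcW can be solved in time $3^{\delta(T)^2}\operatorname{poly}(m,n)$.*

*Proof.* Consider the side subtrees $U$ of the path to $c$. The alternative $c$ is the unique winner iff it beats all of $W(U)$ for every $U$. It is not a co-winner iff all of $W(U)$ beat it for some $U$. Since pairs are independent, it suffices to decide, for a given set $F$, whether $W(U)\subseteq F$ is achievable.

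Take a path attaining $\delta_0(U)$, and enumerate the feasible outcomes of all pairs within its large side subtrees. This fixes the winner set $Y$ of each side subtree. Move down the path, replacing the requirement at a node by an equivalent requirement at its child on the path.

- If $Y\subseteq F$, only winners of the child that lie outside $F$ must be eliminated. Add to $F$ every $x$ that all members of $Y$ can beat.
- Otherwise, every winner of the child must beat all of $Y\setminus F$, and hence advances. Keep in $F$ only those $x$ that can beat all of $Y\setminus F$.

Each pair is used at only one node, so the choices are compatible. Accept if the final leaf belongs to $F$. □

**Proposition 6.** *For a voting tree $T$, PcW and NW can be solved in polynomial time when $t\le2$, and in time $(mn)^{O(\nu(T)+1)}$ when $t=3$.*

*Proof.* An alternative is a necessary unique winner iff no other is a possible co-winner. So it suffices to treat PcW.

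A *run* assigns a winner to every node, with $c$ at the root. For $x\ne c$, let $p(x)$ be the alternative that eliminates $x$, and let $e(x)$ be that match. We call $x$ a *victim* of $p(x)$. An extension of a vote *charges* $e(x)$ if it ranks $x$ above $p(x)$ although the two were incomparable.

The *budget* of $e(x)$ is the number of votes that do not force $x\succ p(x)$, minus $\lceil n/2\rceil$. A run is realizable iff some extension keeps every match within its budget.

The connected components of a vote's incomparability graph can be extended independently. When $t\le3$, each nontrivial component is one of the following.

- *A triangle.* The matches form a forest, so no charge is necessary.
- *A star with centre $x$.* The other members form a chain. If $p(x)$ is absent, put $x$ on top and charge nothing. Otherwise, we need consider only two placements. Putting $x$ on top charges only $e(x)$. Putting it just below $p(x)$ charges the matches of the at most two victims of $x$ above $p(x)$.
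- *A path on four vertices.* Its extensions arise from one order $y,x,p,p'$ by swapping disjoint adjacent pairs. A charge is unavoidable only when the middle pair and an outer pair both need swapping. Then $p=p(x)$. We either charge $e(x)$, or charge the relevant outer matches, which are among $e(y)$ with $p(y)=x$ and $e(p)$ with $p(p)=p'$.

Thus each component that forces a charge has an *owner* $x$ and two options. The first charges $e(x)$. The second charges one or two matches among $e(p(x))$ and the matches of the victims of $x$.

If $x$ has no victims, its components involve only $e(x)$ and $e(p(x))$. Hand them to $p(x)$, exchanging the two options. The components owned by $x$ are now determined by $p(x)$, $p(p(x))$, the victims of $x$, and which of those victims won a match.

We use dynamic programming. A state $(U,x,p,p')$ specifies that $x$ wins the subtree $U$, loses its next match to $p$, and that $p$ is later eliminated by $p'$. The last two entries may be absent. For each state we store all pairs $(\alpha,\beta)\in\{0,\dots,n\}^2$ with the following property. Some run of $U$, and some choice of options for the components owned within $U$, keeps all matches in $U$ within budget, charges $e(x)$ at most $\alpha$ times, and charges $e(p)$ at most $\beta$ times. Components owned outside $U$ charge no match within $U$.

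The victims of $x$ are the winners of the side subtrees on its path in $U$. A single leaf $y$ contributes $(\alpha_y,\beta_y)=(0,0)$. For each of the at most $\nu(T)$ large side subtrees $U'$, guess its winner $y$ and a stored pair $(\alpha_y,\beta_y)$ for $(U',y,x,p)$. Also guess $\beta$.

Give $e(y)$ capacity equal to its budget minus $\alpha_y$, rejecting the guess if this is negative. Give $e(p)$ capacity $\beta$. We want as many components owned by $x$ as possible to take their second option. Each uses one unit of capacity at one or two matches. This is a maximum $b$-matching problem, which is solvable in polynomial time (Schrijver, 2003). The least feasible $\alpha$ is $\sum_y\beta_y$ plus the number of remaining components.

We accept if the state consisting of $T$ and $c$ is feasible. The running time is $(mn)^{O(\nu(T)+1)}$.

When $t\le2$, only stars force charges, and each second option charges a single victim's match. All $\beta_y$ can be taken to be zero. If $k_y$ components owned by $x$ involve $y$, then $y$ contributes to $\alpha$ the excess of $k_y$ over its capacity, or zero if there is no excess. We minimize this separately for each side subtree, in polynomial time. □

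Suppose that NP is not contained in $\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{N^\varepsilon})$, where $N$ is the input length. Theorem 6 and Propositions 5 and 6 then give the tree entries of Table 1. For PW and NcW, the threshold is 1 when $\delta$ is polynomially large and 2 when $\delta=m^{o(1)}$. For PcW and NW, it is 3 when $\nu$ is polynomially large and 4 when $\nu=m^{o(1)}$.

## 6. Conclusion and Future Work

We replaced the constants in Xia and Conitzer's classification by exact thresholds, extended it to arbitrary scoring vectors and tree shapes, and proved their inapproximability conjecture. For scoring rules and trees whose hard structure appears only at sparse values of $m$, the reductions and algorithms apply length by length, but they do not give NP-completeness.

We have not determined whether the quasi-polynomial running time for balanced trees at $t=3$ is necessary. It would also be interesting to find the thresholds for partial orders that arise from CP-nets.
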